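\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\W}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FL}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\CL}[1]{\left\lceil #1 \right\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Chain-making games without the Angel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston, Kinnersley, Milans, Puleo, and West showed that Walker can climb
through every level of a $d$-dimensional wedge when $d\ge14$.  Their proof
depends on a strengthened solution of Conway's Angel problem.  We give a short
proof that uses no outside result and works for $d\ge12$.  Its main step is
the pigeonhole principle, applied to the rows of the triangular lattice.  We
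also shorten the proof of their theorem on products of chains by giving Maker
a pairing strategy.
\end{abstract}

\section{Introduction}
In the {\it chain game} on a finite poset, Maker and Breaker take turns
claiming unclaimed elements, one per turn.  Maker starts, and he wants to own
as large a chain as possible.  In the {\it ordered chain game} the players are
named Walker and Blocker, and a chain counts only if Walker claimed its
elements in increasing order.  In both games the first player may also make
moves that do not end up in his chain.

Cranston, Kinnersley, Milans, Puleo, and West~\cite{CKMPW} introduced these
games and studied them on two families of posets.  Both consist of $d$-tuples
of nonnegative integers, compared coordinatewise.  The {\it product} of chains
of sizes $r_1,\ldots,r_d$ consists of the tuples $x$ with $x_i<r_i$ for all
$i$.  The {\it level} of a tuple is the sum of its entries, and the {\it wedge}
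$\W^d_k$ consists of levels $0,\ldots,k-1$.  We reprove both main results
of~\cite{CKMPW}; the second appears there with $14$ in place of $12$.

\begin{theorem}\label{prodthm}
Suppose that a product of chains has largest factor of size $r$ and longest
chain of size $k$.  Under optimal play in the chain game, Maker's largest chain
has size exactly $k-\FL{r/2}$.
\end{theorem}

\begin{theorem}\label{wedgethm}
For all $d\ge12$ and $k\ge1$, Walker can obtain a chain of size $k$ in the
ordered chain game on $\W^d_k$.
\end{theorem}

Our chief concern is Theorem~\ref{wedgethm}, whose original proof rests on
much deeper work.  In~\cite{CKMPW}, Walker's strategy is transferred from
Conway's Angel-Devil game in the plane~\cite{Conway}.  That game was solved by
Bowditch~\cite{Bowditch}, G\'acs~\cite{Gacs}, Kloster~\cite{Kloster}, and
M\'ath\'e~\cite{Mathe}.  The last two solutions yield dimension $24$, and
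dimension $14$ requires a further refinement due to
W\"astlund~\cite{Wastlund}.  We know of no earlier proof that avoids these
results.

Two of our ideas are borrowed.  Projecting the wedge to the plane, with each
coordinate counting steps in some direction, comes from~\cite{CKMPW}.  Moving
along a wall that starts as a half-plane and absorbs obstacles is the idea of
Kloster and of M\'ath\'e, and we claim no novelty for building the wall from
triangles.  The hard part of their proofs is to show that the Angel is never
enclosed.  Here that part becomes a count of vertices (Lemma~\ref{exit}).
Walker may continue from any of his earlier moves, so we need only the set of
places he has visited, and never the route by which he got there.

Section~\ref{products} proves Theorem~\ref{prodthm} and is independent of the
rest.  Section~\ref{walls} contains the lemma on walls, and
Section~\ref{wedge} deduces Theorem~\ref{wedgethm}.  In Section~\ref{bias} we
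extend the argument to biased games and eliminate Walker's wasted moves.

\section{Maker-Breaker by Pairing}\label{products}
Given disjoint pairs of unclaimed elements, a player can secure a member of
every pair, even when moving second: whenever the opponent enters an untouched
pair, he takes the other member.  Breaker plays this way in~\cite{CKMPW}, while
Maker coordinates adaptive strategies in several subcubes.  We show that a
fixed pairing serves Maker as well.  The {\it interior} of the cube $\{0,1\}^n$
consists of all its elements except the top and the bottom.

\begin{lemma}\label{cube}
For $n\ge1$, the interior of $\{0,1\}^n$ splits into pairs so that every subset
of it meeting all the pairs contains a chain of size $n-1$.
\end{lemma}
\begin{proof}
For $n=1$ the interior is empty.  For $n>1$, the last coordinate divides the
cube into two copies of $\{0,1\}^{n-1}$, whose interiors we pair by induction.
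The final pair consists of $(1,\ldots,1,0)$, the top of one copy, and
$(0,\ldots,0,1)$, the bottom of the other.  A set meeting all pairs contains
one of these two elements, which extends its chain of size $n-2$ in the
interior of the same copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prodthm}]
Let the factors have sizes $r_1,\ldots,r_d$, with $r_d=r$.  As in~\cite{CKMPW},
let $z_j$ have $i$th coordinate $\min(j,r_i-1)$, for $0\le j<r$.  These
elements form a chain from the bottom of the product to the top, and each
interval $[z_{j-1},z_j]$ is a cube.  Maker takes $z_0$.  He then uses the pairs
$\{z_1,z_2\},\{z_3,z_4\},\ldots$ and the pairs given by Lemma~\ref{cube} in
each interval.  He gets at least $\CL{r/2}$ of the $z_j$ and a chain through
all interior levels of each interval.  Together these form a chain that misses
at most $\FL{r/2}$ of the $k$ levels.

For the upper bound we recall the argument of~\cite{CKMPW}.  Breaker pairs $x$
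with $x+(0,\ldots,0,1)$ whenever $x_d$ is even and less than $r-1$.  A maximal
chain raises the last coordinate from $0$ to $r-1$ in unit steps, so it
contains $\FL{r/2}$ pairs.  Hence Breaker owns at least $\FL{r/2}$ of its $k$
elements.
\end{proof}

\section{Walls in the Triangular Lattice}\label{walls}
Let $D=\{\pm(1,0),\pm(0,1),\pm(1,1)\}$.  Joining each $v\in\ZZ^2$ to $v+a$ for
all $a\in D$ cuts the plane into triangles.  An {\it arc} $vw$ is an edge
directed from $v$ to $w$; it has {\it direction} $w-v\in D$, a triangle on its
left, and a triangle on its right.  {\it Row $y$} is the set of vertices with
second coordinate $y$, so an arc changes the row by at most $1$.  Let $L$ be
the vertical axis.

\begin{definition}
A {\it wall} is a set $S$ consisting of all triangles to the left of $L$ and
finitely many others.  Let $V(S)$ be the set of corners of triangles of $S$
that lie on $L$ or to its right.  The {\it excess} of $S$ is the number of
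vertices of $V(S)$ not on $L$.  A {\it boundary arc} is an arc whose left
triangle is in $S$ and whose right triangle is not.
\end{definition}

Both ends of a boundary arc lie in $V(S)$.  The smallest wall has excess $0$,
and its boundary arcs are the upward arcs along $L$.

\begin{lemma}\label{exit}
Let $S$ be a wall with excess $c$, and let $R$ be a finite subset of $V(S)$.
If $|R|>c$, then there is a boundary arc $vw$ with $v\in R$ and $w\notin R$.
\end{lemma}
\begin{proof}
Say that $R$ meets $t$ rows.  These rows contain at most $t+c$ vertices of
$V(S)$, of which at most $t+c-|R|<t$ are outside $R$.  Hence in one of these
rows, every vertex of $V(S)$ belongs to $R$.

Choose $N$ so that $R$ and all triangles of $S$ to the right of $L$ lie
strictly between rows $-N$ and $N$.  Start at $(0,-N)$ and follow boundary
arcs, never repeating one.  The first step goes up, and we never return to row
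$-N$, since the only boundary arcs meeting that row point up along $L$.  We
also never get stuck.  Indeed, in circling a vertex one enters $S$ as often as
one leaves it, so every vertex has equally many incoming and outgoing boundary
arcs.  Only finitely many boundary arcs lie between rows $-N$ and $N$, so we
eventually reach row $N$.

On the way we visit a vertex of $V(S)$ in every intermediate row, and hence we
visit $R$.  We finish outside $R$, so one of our arcs leaves $R$.
\end{proof}

\section{Walker-Blocker in Twelve Dimensions}\label{wedge}
Walker will advance along the boundary of a wall, enlarging the wall when he
meets an obstacle.  Each of his moves visits a new vertex, and Blocker cannot
make the excess grow fast enough to catch up.

\begin{proof}[Proof of Theorem~\ref{wedgethm}]
Walker can keep all but twelve coordinates equal to $0$, treating moves outside
this smaller wedge as passes.  We therefore take $d=12$ and allow Blocker to
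pass.  Name the twelve unit vectors $e_a$ and $e'_a$, for $a\in D$, and let
$\phi\colon\ZZ^{12}\to\ZZ^2$ be the linear map with $\phi(e_a)=\phi(e'_a)=a$.

Walker opens with $0$.  His moves will have distinct images under $\phi$.  Let
$R$ be the current set of these images, and for $v\in R$ let $\hat v$ be his
move with image $v$.  An arc $vw$ with $v\in R$ and direction $a$ has two
{\it lifts}, $\hat v+e_a$ and $\hat v+e'_a$, both with image $w$.  Call the arc
{\it blocked} if Blocker owns both lifts.  A blocked arc stays blocked.  We
claim that
\begin{equation}\label{few}
\text{fewer than $|R|$ arcs are blocked.}
\end{equation}
To see this, suppose that $j\ge1$ blocked arcs end at $w$, and let $B_w$ be the
set of Blocker's elements with image $w$.  These arcs have $j$ distinct
directions $a$, and each of the corresponding vectors $e_a-e'_a$ is a
difference of two members of $B_w$.  These $j$ vectors are linearly
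independent, while the differences of $n$ points span a space of dimension at
most $n-1$.  Thus $|B_w|>j$.  The sets $B_w$ are disjoint, and Blocker has made
at most $|R|$ moves, so summing over $w$ gives~\eqref{few}.  (If no arc is
blocked, then \eqref{few} holds because $|R|\ge1$.)

Walker also maintains a wall $S$ with $R\subseteq V(S)$, starting with the
smallest wall.  Until he has played in level $k-1$, he begins each turn by
finding a boundary arc $vw$ with $v\in R$ and $w\notin R$.
\begin{itemize}
\item[(a)] If $vw$ is blocked, then he adds its right triangle to $S$ and looks
for such an arc again.
\item[(b)] Otherwise, he plays a lift of $vw$ not owned by Blocker, which ends
his turn.
\end{itemize}
The move in (b) is legal.  It lies in the wedge because $\hat v$ is below level
$k-1$, and Walker has not played it before because $w\notin R$.  It adds to $R$
the new vertex $w$, which lies in $V(S)$.

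It remains to check that the required arc always exists.  Step (a) raises the
excess by at most $1$, since the corners $v$ and $w$ of the new triangle were
already in $V(S)$.  Moreover, each blocked arc triggers (a) at most once in the
whole game, since afterward its right triangle is in $S$.  By~\eqref{few}, step
(a) has therefore occurred fewer than $|R|$ times at any moment, and the excess
is less than $|R|$.  Thus Lemma~\ref{exit} always supplies an arc, and every
turn ends with (b).

The wedge is finite, so Walker eventually plays in level $k-1$.  Each of his
moves other than $0$ covers an earlier move $\hat v$, its {\it parent}.
Following parents down from level $k-1$ gives a chain of size $k$ that he
claimed in increasing order.
\end{proof}

\section{Efficient Strategies and Biased Games}\label{bias}
The strategy in~\cite{CKMPW} has the additional feature that Walker wastes no
moves.  That paper also treats the {\it $b$-biased} game, where Blocker claims
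up to $b$ elements per turn, and shows that dimension $24b$ suffices for
Walker.  We recover both conclusions, in lower dimension.  Wasted moves are
removed by replaying Blocker's strategy along each chain of parents, a device
adapted from~\cite{Mathe} and~\cite[Section~4]{CKMPW}.

\begin{theorem}
If $b\ge1$ and $d\ge 6b+6$, then in the $b$-biased ordered chain game on
$\W^d_k$, Walker can obtain a chain of size $k$ with his first $k$ moves.
\end{theorem}
\begin{proof}
In Section~\ref{wedge}, assign $b+1$ unit vectors to each direction, and call
an arc blocked when Blocker owns all $b+1$ of its lifts.  Now $j\ge1$ blocked
arcs ending at $w$ give $jb$ independent differences in $B_w$, so $|B_w|>jb$.
Blocker owns at most $b|R|$ elements, so \eqref{few} still holds.  The rest of
that proof is unchanged.

Now consider the {\it strict} game, in which Walker must open with $0$, must
always cover his preceding move, and wins by making $k$ moves.  This game is
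finite, so if Walker has no winning strategy, then Blocker has one, say
$\sigma$.  For a sequence $C$ of moves by Walker that is legal against
$\sigma$, let $\sigma(C)$ be the set claimed in reply to the last move of $C$.

Let Walker use the wall strategy in the ordinary game, and let $C_x$ be the
chain of parents leading from $0$ to his move $x$.  Let his opponent answer $x$
by taking all unclaimed members of $\sigma(C_x)$.  By induction, every $C_x$ is
legal against $\sigma$ in the strict game.  Indeed, for each $y$ below $x$ in
$C_x$, all of $\sigma(C_y)$ had been claimed before $x$ was played, so
$x\notin\sigma(C_y)$.  The wall strategy eventually produces a chain $C_x$ of
size $k$, and this chain defeats $\sigma$, a contradiction.
\end{proof}

The conjecture of~\cite{CKMPW} that dimension $3$ suffices in
Theorem~\ref{wedgethm} is not settled by our argument.

\begin{thebibliography}{9}
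\bibitem{Bowditch}
B.~H. Bowditch, The angel game in the plane,
\emph{Combin. Probab. Comput.} \textbf{16} (2007), 345--362.

\bibitem{Conway}
J.~H. Conway, The angel problem, in \emph{Games of No Chance},
MSRI Publ.~29, Cambridge Univ. Press, 1996, 3--12.

\bibitem{CKMPW}
D.~W. Cranston, W.~B. Kinnersley, K.~G. Milans, G.~J. Puleo, and D.~B. West,
Chain-making games in grid-like posets, arXiv:1108.0710 (2011).

\bibitem{Gacs}
P. G\'acs, The angel wins, arXiv:0706.2817 (2007).

\bibitem{Kloster}
O. Kloster, A solution to the Angel Problem,
\emph{Theoret. Comput. Sci.} \textbf{389} (2007), 152--161.

\bibitem{Mathe}
A. M\'ath\'e, The Angel of power 2 wins,
\emph{Combin. Probab. Comput.} \textbf{16} (2007), 363--374.

\bibitem{Wastlund}
J. W\"astlund, A weaker winning angel, manuscript (2008); cited here as
reported in~\cite{CKMPW}.
\end{thebibliography}

\end{document}
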